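\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\sC}{\mathsf C}
\newcommand{\hH}{\widehat H}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[The calculus of Dynkin preprojective algebras over any ring]{The calculus structure of the Hochschild (co)homology of Dynkin preprojective algebras over an arbitrary commutative ring}
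\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The Hochschild cohomology and homology of an associative algebra carry five operations: the cup product, the Gerstenhaber bracket, the contraction, the Lie derivative and the Connes differential. Together they form a calculus \cite{DGT}. For the preprojective algebra $A$ of a Dynkin quiver over a field of characteristic zero, this calculus was computed by Eu \cite{Eu2}. In this paper we compute it over an arbitrary commutative ring. This includes the bad characteristics ($2$ for $D_n$; $2,3$ for $E_6,E_7$; $2,3,5$ for $E_8$), in which new classes and new products appear.

The computation in \cite{Eu2} rests on the additive structure found in \cite{EE2}, and on the cup products found in \cite{ErS} (type $A$, any field) and \cite{Eu1} (types $D,E$, characteristic zero). Eu and Schedler \cite{ES} then computed the Hochschild (co)homology over $\Z$, and proved that its stable version is a Batalin--Vilkovisky Frobenius algebra over any field. Berger and Taillefer \cite{BT} computed the Koszul calculus over any field, which covers the cup products of total cohomological degree at most $2$. To our knowledge, the full calculus in the bad characteristics has not been described before.

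Let $h$ be the Coxeter number. In the degrees $d\not\equiv-2\pmod h$ the answer has the same form in all types. The cohomology is a regrading of the Tyurina algebra and the vector fields of the Kleinian singularity. The cup product is a truncation of their product, and the Connes differential is a divergence (Theorem \ref{regular}). In the remaining degrees the operations are given by explicit integer matrices (Theorem \ref{special}).

We first compare $A$ with its Ginzburg dg algebra, and compare the latter with the singularity by removing the extending vertex. This gives the cup product and the contraction. We then find the Connes differential from the Cartan identity for the Euler derivation, as in \cite{Eu2}, together with a lifting argument. The bracket and the Lie derivative follow.

Several ingredients have precedents. The passage from the extended Dynkin to the Dynkin quiver is studied in \cite{ES}, and on the dg level in \cite{KY}. The cohomology algebra of the Ginzburg algebra was found in \cite{He}, and its Hochschild cohomology in characteristic zero in \cite{LU}. The Tyurina algebra is the zeroth Hochschild cohomology of the singularity category, by \cite{HK} and, in any characteristic, \cite{Ta}. The Clifford algebra in \S\ref{klein} is the one used for hypersurfaces in \cite{BR}.

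\section{Preliminaries}

\subsection{Quivers and the preprojective algebra}
Let $k$ be a commutative ring. All our objects are defined over $\Z$, and we write $X(k)$ when the base ring matters. Let $Q$ be a quiver of type ADE with vertex set $I$. We exclude $A_1$, for which $A=k$.

The preprojective algebra does not depend on the orientation. So we choose signs $\epsilon_i=\pm1$, opposite at adjacent vertices, and let the arrows of $Q$ start where $\epsilon_i=1$. The other arrows of the double quiver are called \emph{starred}. For adjacent vertices $i\sim l$, let $a_{il}$ be the arrow from $i$ to $l$. Paths are composed from left to right. Then $A$ is the path algebra of the double quiver modulo the relations $\rho_i=\sum_{l\sim i}a_{il}a_{li}$.

Let $R=\bigoplus ke_i$, and let $V$ be the span of the arrows. The word \emph{degree} refers to the grading by path length, which we write as a subscript. Let $\theta$ be the derivation which multiplies a path by the number of its starred arrows.

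\subsection{Root system parameters}
Let $m_i$ be the exponents and $C$ the adjacency matrix of the diagram. Let $\nu$ be the involution of $I$ given by $-w_0$, and $P$ its permutation matrix. Let $I_j$ be the fixed set of $\nu^j$. The algebra $A$ is free over $k$, and the matrix of Hilbert series of the $e_lAe_i$ is \cite{MOV,ES}
\[
H(q)=(1+Pq^h)(1-Cq+q^2)^{-1}.
\]

We name some vertices. If $h$ is odd, $b,b'$ are the two middle vertices. In type $D$, $b,b'$ are the ends of the two short legs. If $h$ is even and $\nu\ne1$, exactly one fixed vertex $o$ has neighbours moved by $\nu$. These neighbours are $b,b'$, and we take $\epsilon_o=1$.

A degree $d$ is \emph{special} if $d\equiv-2\pmod h$, and \emph{regular} otherwise. We put
\[
j(d)=-\lfloor (d+2)/h\rfloor .
\]

\subsection{The Nakayama automorphism}
The algebra $A$ has a Frobenius form $\phi$ supported in the top degree $h-2$. Its Nakayama automorphism $\eta$, defined by $\phi(ww')=\phi(w'\eta(w))$, induces $\nu$ on the vertices and changes the sign of $\sum\epsilon_i\rho_i$ \cite{BBK,Eu1,ES}. On a tree this determines $\eta$ up to conjugation by a unit of $R$. After rescaling $\phi$ we may therefore assume that
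\[
\eta=\nu\quad(h\text{ odd}),\qquad \eta=\nu\circ(-1)^\theta\quad(h\text{ even}).
\]
Thus $\eta^2=1$ and $\phi\eta=\phi$. Let $\sigma_l\in e_lA_{h-2}e_{\nu(l)}$ be the element with $\phi(\sigma_l)=1$. There are exact sequences
\begin{equation}\label{simple}
0\to k\,\rho_l\otimes\sigma_l\to\rho_l\otimes e_lA\to\bigoplus_{l'\sim l}a_{ll'}\otimes e_{l'}A\to e_lA\to ke_l\to0 .
\end{equation}

\subsection{Trace matrices}
Define integer $I_j\times I_j$ matrices, depending only on the parity of $j$, by
\[
(\delta_j)_{li}=\tr(\eta^j\mid e_lAe_i),\qquad(\Theta_j)_{li}=\tr(\eta^j\theta\mid e_lAe_i).
\]
A path of length $n$ from $l$ to $i$ has $n/2+(\epsilon_i-\epsilon_l)/4$ starred arrows. So, with $\epsilon=\operatorname{diag}(\epsilon_i)$,
\begin{equation}\label{even}
\delta_0=H(1)=(1+P)(2-C)^{-1},\qquad\Theta_0=\tfrac12H'(1)+\tfrac14(\delta_0\epsilon-\epsilon\delta_0).
\end{equation}

If $h$ is odd, $I_1$ is empty. If $h$ is even, let $C_+$ be the adjacency matrix of the quiver $Q$ restricted to $I_1$, let $C_-$ be its transpose, and put $G=C_--C_+$. For $l\in I_1$, the operator $\eta q^\theta$ multiplies $\rho_l$ by $-q$ and $\rho_l\otimes\sigma_l$ by $-q^{h/2}$. Taking its traces in \eqref{simple} gives
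\[
\delta_1=H_1(1),\quad\Theta_1=H_1'(1),\quad\text{where }H_1(q)=(1-q^{h/2})(1-q-C_++qC_-)^{-1}.
\]
In particular,
\begin{equation}\label{odd}
\delta_1G=G\delta_1=0,\qquad\Theta_1G+\delta_1(C_--1)=-h/2 .
\end{equation}
The matrix $G$ is skew-symmetric and $C_-$ kills $\ker G$. Hence
\begin{equation}\label{projection}
\delta_1=\tfrac h2\cdot(\text{the orthogonal projection onto }\ker G).
\end{equation}

For $h$ even we also need the $I\times I_1$ matrix
\begin{equation}\label{M}
M=\tfrac12\bigl(\delta_1-\delta_0-(2-C)^{-1}(e_b-e_{b'})\,e_o^{T}\delta_1\bigr).
\end{equation}
Here $\delta_1$ is extended by zero rows, $\delta_0$ is restricted to the columns in $I_1$, and the last term is omitted if $\nu=1$. We shall see that $M$ has integer entries.

\subsection{The Kleinian singularity}\label{klein}
Let $\cO=k[x,y,z]/(f)$, with $f$ of degree $2h$ as in Table \ref{equations}. In each case $\deg x+\deg y+\deg z=2h+2$.

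\begin{table}[ht]
\begin{tabular}{|c||c|c|}\hline
$Q$&$f$&degrees of $x,y,z$\\\hline\hline
$A_{h-1}$&$yz-x^h$&$2,\ h,\ h$\\\hline
$D_{2n}$&$z^2+xy^2+x^ny$&$4,\ h-2,\ h$\\\hline
$D_{2n+1}$&$z^2+xy^2+x^nz$&$4,\ h-2,\ h$\\\hline
$E_6$&$z^2+y^3+x^2z$&$6,\ 8,\ 12$\\\hline
$E_7$&$z^2+y^3+x^3y$&$8,\ 12,\ 18$\\\hline
$E_8$&$z^2+y^3+x^5$&$12,\ 20,\ 30$\\\hline
\end{tabular}
\medskip
\caption{The singularities}\label{equations}
\end{table}

We write $f_\alpha$, $f_{\alpha\beta}$ for the partial derivatives of $f$, and put
\[
T=\cO/(f_x,f_y,f_z),\qquad
D=\Bigl\{\xi=\sum\xi_\alpha\partial_\alpha\in\cO^3:\ \xi(f)=0\text{ in }\cO\Bigr\}\Big/\sum\cO\,(f_\alpha\partial_\beta-f_\beta\partial_\alpha).
\]
Lift $\xi\in D$ to $k[x,y,z]$ and write $\xi(f)=\lambda_\xi f$. Then $\lambda_\xi$ and $\dv\xi$ are well defined in $T$. The Euler field is $\xi_0=\frac12(\deg(x)x\partial_x+\deg(y)y\partial_y+\deg(z)z\partial_z)$; in type $A$ we represent it by $x\partial_x+hy\partial_y$. It has $\lambda_{\xi_0}=h$ and $\dv\xi_0=h+1$.

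Let $t$ be a variable of degree $-2h$ and cohomological degree $2$. Consider the dg algebra generated over the central subring $\cO[t^{\pm1}]$ by $\partial_x,\partial_y,\partial_z$, of cohomological degree $1$, with
\[
\partial_\alpha^2=t\,f_{\alpha\alpha}/2,\qquad\partial_\alpha\partial_\beta+\partial_\beta\partial_\alpha=tf_{\alpha\beta},\qquad d\partial_\alpha=tf_\alpha .
\]
Here $f_{\alpha\alpha}/2$ is formed over $\Z$. Let $\cJ$ be its cohomology. The underlying complex is a sum of Koszul complexes of $f_x,f_y,f_z$. These elements generate an ideal containing a power of each variable, hence an $\cO$-regular sequence of length two. So the second and third Koszul homology vanish, and
\[
\cJ^{2m}=t^mT,\qquad\cJ^{2m+1}=t^mD .
\]
The product is given by the $T$-module structures and by
\[
\xi\xi'=t\Bigl(\sum_\alpha\tfrac12f_{\alpha\alpha}\xi_\alpha\xi'_\alpha+\sum_{\alpha>\beta}f_{\alpha\beta}\xi_\alpha\xi'_\beta\Bigr),
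\]
because the cycle $\xi\wedge\xi'$ is a boundary. For the same reason this expression is symmetric in $\xi,\xi'$. Twice it is then the Hessian $t\sum f_{\alpha\beta}\xi_\alpha\xi'_\beta$, which vanishes in $tT$. Thus $2\xi\xi'=0$.

For each bad prime $p$ there is one variable $v$ with $f_v\equiv0\pmod p$. It is listed in Table \ref{bad}.

\begin{table}[ht]
\begin{tabular}{|c|c||c|c|c|c|}\hline
$Q$&$p$&$v$&relations of $T(\F_p)$&$f_v/p$&$d_0$\\\hline\hline
$D_{2n}$&2&$z$&$x^n,\ y^2+nx^{n-1}y,\ z^2$&$z$&$4,8,\dots,4n-4$\\\hline
$D_{2n+1}$&2&$y$&$x^n,\ y^2+nx^{n-1}z,\ z^2$&$xy$&$4,8,\dots,4n-4$\\\hline
$E_6$&2&$x$&$x^2,\ y^2,\ z^2$&$xz$&$4$\\
&3&$y$&$x^3,\ y^3,\ z-x^2$&$y^2$&$6$\\\hline
$E_7$&2&$z$&$x^2y,\ y^2+x^3,\ z^2$&$z$&$4,8,16$\\
&3&$x$&$x^3,\ y^3,\ z$&$x^2y$&$6$\\\hline
$E_8$&2&$z$&$x^4,\ y^2,\ z^2$&$z$&$4,8,16,28$\\
&3&$y$&$x^4,\ y^3,\ z$&$y^2$&$6,18$\\
&5&$x$&$x^5,\ y^2,\ z$&$x^4$&$10$\\\hline
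\end{tabular}
\medskip
\caption{The bad primes}\label{bad}
\end{table}

\begin{lemma}\label{torsion}
For a bad prime $p$, the $T(\F_p)$-module $D(\F_p)$ is free on $\partial_v$. Every regular degree $d$ is of one of the following two kinds.
\begin{itemize}
\item \emph{Free:} $\cJ_d(\Z)$ is a free abelian group, and $\cJ_d(\Q)=t^mT_{d+2mh}\oplus t^mT_{d+2mh}\,\xi_0$ for a single $m$.
\item \emph{Torsion:} $d\equiv-2\pm d_0\pmod{2h}$ for an entry $(p,d_0)$ of Table \ref{bad}. The group $\cJ_d(\Z)$ is killed by $p$ and lies in a single even cohomological degree $2m$. Hence $\cJ_d(k)$ lies in cohomological degrees $2m-1$ and $2m$.
\end{itemize}
\end{lemma}

\begin{proof}
Over $\Q$, the map $\xi\mapsto\lambda_\xi$ is an isomorphism $D\to T$, and $T$ has Hilbert series $\sum q^{2m_i-2}$. Since $T(k)=T(\Z)\otimes k$, the universal coefficient theorem shows that $D(\Z)$ is torsion-free.

In type $A$ we have $T=k[x]/(hx^{h-1},x^h)$, which is free in regular degrees. In the other types one reads off from $f$ that $T(\F_p)$ and $T(\Q)$ have the same Hilbert series unless $p$ is bad.

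Let $p$ be bad. Then $f$ and the two derivatives other than $f_v$ form a regular sequence modulo $p$. This gives the first assertion. It also shows that these three polynomials define a free $\Z_{(p)}$-algebra $T'$ with $T(\Z_{(p)})=T'/(f_v)$. By Table \ref{bad}, $T(\F_p)/(f_v/p)$ has the Hilbert series of $T(\Q)$ in regular degrees. So in these degrees the torsion is $(f_v/p)T'/f_vT'$. It is killed by $p$, and by the table it lies in the degrees $2h-2\pm d_0$.

Finally, $0<d_0<h$, no $d_0$ belongs to two primes, and $d_0/2$ is never an exponent. Since the exponents are symmetric under $m_i\mapsto h-m_i$, torsion and free classes never occur in degrees congruent modulo $2h$.
\end{proof}

The numbers $d_0$ are the degrees of the torsion of $HH_0(A)$ found in \cite{Sch}.

\section{Hochschild cohomology and homology}

\subsection{The Schofield resolution}
Let $\bA=\bigoplus_{j\in\Z}Au^j$, where $wu=u\eta(w)$ and $\deg u=h$. Choose bases of $A$, compatible with the idempotents and the grading, with $\phi(w_\gamma w^\vee_{\gamma'})=\delta_{\gamma\gamma'}$. Over any $k$ there is an exact sequence of bimodules \cite{BBK,ES}
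\begin{equation}\label{schofield}
0\to Au\to A\otimes_RA\to A\otimes_RV\otimes_RA\to A\otimes_RA\to A\to0,\qquad u\mapsto\sum w_\gamma\otimes w^\vee_\gamma .
\end{equation}
The three projective terms form the Koszul complex; the generators of the left one correspond to the relations $\epsilon_i\rho_i$. Applying $\Hom_{A^e}(-,N)$ to it gives a complex
\[
\sC(N):\qquad N^R\to\Hom_{R^e}(V,N)\to N^R .
\]

Let $\mu\in HH^3(A,Au)$ be the class of \eqref{schofield}, and put $t=\mu^2u^{-2}\in HH^6(A)_{-2h}$. The stable Hochschild cohomology is $\hH=HH^\bullet(A)[t^{-1}]$. It agrees with $HH^n(A)$ for $n\geq1$. Splicing twists of \eqref{schofield} shows that $\hH$ is computed by the complex whose term in cohomological degree $3j+r$, $0\le r\le2$, is $\sC^r(Au^{-j})\mu^j$. Consecutive copies of $\sC$ are joined by
\begin{equation}\label{norm}
\delta:\sC^2(N)\to\sC^0(Nu^{-1}),\qquad\delta(s)=\sum w_\gamma\,s\,w_\gamma^\vee u^{-1}.
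\end{equation}

\subsection{Levels and types}\label{types}
A cochain in $\sC^r(Au^{-j})$ whose values are paths of length $\ell$ has degree $\ell-r-jh$. We say that it, and its class, has \emph{level} $j$ and \emph{type} $(r,\ell)$. Here $0\le\ell\le h-2$. The degree is special exactly for the types $(2,0)$ and $(0,h-2)$. The map $\delta$ raises length by $h-2$, so it vanishes outside special degrees. This has two consequences.

For regular $d$, the group $\hH_d$ lies in level $j=j(d)$, and $\hH^{3j+r}_d=H^r(\sC(Au^{-j}))_d$.

For $d=-jh-2$, the complex has just two terms, with bases $e_iu^{-j}$ and $\sigma_iu^{-j-1}$, $i\in I_j$. By \eqref{norm} its differential is $\delta_j$. So $\hH_d=K_j\oplus L_j$, where
\[
K_j=\hH_d^{3j+2}=\ker(\delta_j\mid k^{I_j}),\qquad L_j=\hH^{3j+3}_d=\coker(\delta_j\mid k^{I_j}).
\]
We use $t$ to identify $K_j$ with $K_{j+2}$ and $L_j$ with $L_{j+2}$.

\section{The calculus structure of the preprojective algebra}

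\subsection{The operations}
The calculus consists of the cup product and the bracket on $HH^\bullet(A)$, and of the contraction $\iota_a$, the Lie derivative $\mathcal L_a$ and the Connes differential $B$ on $HH_\bullet(A)$. The last three are related by the Cartan identity
\begin{equation}\label{cartan}
\mathcal L_a=B\iota_a-(-1)^{|a|}\iota_aB .
\end{equation}
We use the following results of Eu and Schedler, with the sign conventions of \cite{Eu2}.

\begin{theorem}[{\cite[\S2.3 and \S3]{ES}}]\label{known}
Over any $k$, the calculus extends to stable Hochschild cohomology and homology. The self-duality of \eqref{schofield} gives isomorphisms $\mathbb D:\widehat{HH}_n(A)_{d+2}\to\hH^{2-n}_d$ which turn contraction into cup product. The operator $\Delta=\mathbb DB\mathbb D^{-1}$ satisfies
\begin{equation}\label{BV}
[a,a']=\Delta(aa')-\Delta(a)a'-(-1)^{|a|}a\Delta(a').
\end{equation}
If $k$ is a field, the product $\hH^n_d\times\hH^{5-n}_{-4-d}\to\hH^5_{-4}\cong k$ is a perfect pairing.
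\end{theorem}

The pairing also detects classes over a general $k$. It comes from a pairing of complexes of free abelian groups of finite rank, and is perfect modulo every prime, hence perfect in the derived sense. So a class over $k$ is zero if it pairs to zero with all classes over the square-zero extension $k\oplus\Hom_\Z(k,\Q/\Z)$.

A Hochschild chain relative to $R$ is a combination of closed walks in a tree, and half of the arrows of such a walk are starred. So $\mathcal L_\theta$ multiplies by half the degree (cf.\ \cite{Eu2}). In positive homological degree, \eqref{cartan} therefore gives
\begin{equation}\label{euler}
\Delta(\theta a)+\theta\Delta(a)=\tfrac{d+2}2\,a\qquad(a\in\hH_d).
\end{equation}
In particular $\Delta(\theta)=1$.

\section{Results about the calculus structure}

Throughout, $k$ is an arbitrary commutative ring.

\subsection{Regular degrees}
\begin{theorem}\label{regular}
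For regular $d$ there are isomorphisms
\[
\hH^n_d\cong\cJ_d^{\,n-2j(d)},
\]
natural in $k$, which match $t$ with $t$ and $\theta$ with $\xi_0$, and have the following properties.
\begin{enumerate}
\item[(i)] Let $d$, $d'$ and $d+d'$ be regular. The cup product $\hH_d\times\hH_{d'}\to\hH_{d+d'}$ is the product of $\cJ$ if $j(d+d')=j(d)+j(d')$, and is zero otherwise.
\item[(ii)] For $g\in T$ and $\xi\in D$ of regular degree,
\[
\Delta(t^mg)=0,\qquad\Delta(t^m\xi)=t^m\bigl(\dv\xi-(m+1)\lambda_\xi\bigr).
\]
\end{enumerate}
\end{theorem}

\subsection{Special degrees}
Fix a generator $\psi$ of $\hH^5_{-4}(\Z)=tD_{2h-4}(\Z)\cong\Z$. Let $\int:\hH\to k$ send each $t^m\psi$ to $1$ and vanish in all other bidegrees. Define $\zeta\in\hH^4$ by $\zeta=tx^{\lfloor h/2\rfloor}$ in type $A$, and by $\zeta=tz$ in types $D,E$.

\begin{theorem}\label{special}
The sign of $t$, the signs of the bases in \S\ref{types}, and the isomorphisms of Theorem \ref{regular} can be chosen, independently of $k$, so that the following holds. The operator $\Delta$ vanishes on $K_j$, and for $\omega\in L_j$
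\begin{equation}\label{deltaL}
\Delta(\omega)=\begin{cases}\frac j2(1-P)(2-C)\,\omega,&j\text{ even},\\ j\,G\omega,&j\text{ odd}.\end{cases}
\end{equation}
The cup product satisfies:
\begin{enumerate}
\item $\int s\omega=\sum s_i\omega_i$ for $s\in K_j$ and $\omega\in L_j$.
\item $\theta s=\Theta_js\in L_j$ for $s\in K_j$.
\item If $h$ is even, $\zeta s=Ms\in L_2$ for $s\in K_1$. If $h$ is odd, $\zeta^2=e_b-e_{b'}\in K_2$.
\item If $\nu=1$ and $c\in k$, $2c=0$, then $c\partial_z\in\hH^3_{-h}$ maps $K_j\to K_{j+1}$ and $L_j\to L_{j+1}$ by multiplication by $c$.
\item Let $g,g'$ be regular classes in cohomological degrees divisible by $3$, with $\deg g+\deg g'$ special. Their product in $\cJ$ is zero or, up to a power of $t$, a multiple of an element listed in Table \ref{top}. Their cup product is the corresponding multiple of its value.
\end{enumerate}
Up to order, scalars and powers of $t$, the only triple products with a special factor on which $\int$ can be nonzero are
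\[
1\cdot s\cdot\omega,\quad c\partial_z\cdot s\cdot\omega,\quad g\cdot g'\cdot s,\quad\theta\cdot s\cdot s',\quad\zeta\cdot s\cdot s'\ \ (h\text{ even}),\quad\zeta\cdot\zeta\cdot\omega,\ \ \zeta\cdot\theta\zeta\cdot s\ \ (h\text{ odd}).
\]
Thus \textup{(1)--(5)} and Theorem \ref{regular} give $\int aa'a''$ for all classes, and so determine the cup product.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|c||c|c|c|}\hline
$Q$&values in $L_{-1}$&values in $L_0$&$\kappa$\\\hline\hline
$A_{2n-1}$&$x^{n-1}\mapsto\kappa$&&$e_o$\\\hline
$D_{2n}$&$x^{n-1}\mapsto\kappa$&$cx^{n-1}\partial_z\mapsto c\kappa\ \ (2c=0)$&$e_b-e_{b'}$\\\hline
$D_{2n+1}$&&$cx^{n-1}\partial_y\mapsto c\kappa\ \ (2c=0)$&$e_b-e_{b'}$\\\hline
$E_6$&&$cx\partial_y\mapsto c\kappa\ \ (3c=0)$&generator of $\ker(2-C)$ on $\F_3^I$\\\hline
$E_7$&$x^2\mapsto\kappa$&$cx^2\partial_z\mapsto c\kappa\ \ (2c=0)$&generator of $\ker C$ on $\Z^I$\\\hline
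\end{tabular}
\medskip
\caption{Products in special degrees (there are none for $A_{2n}$ and $E_8$)}\label{top}
\end{table}

\subsection{The calculus}
For $n\ge1$ we have $HH^n(A)=\hH^n$ and $HH_n(A)\cong\hH^{2-n}$. By \S\ref{types}, $HH^0(A)$ is $\hH^0$ with $L_{-1}$ replaced by $k^{I_1}$, and $HH_0(A)$ is $\hH^2$ with $K_0$ replaced by $k^I$.

\begin{theorem}\label{calculus}
Under these identifications, the cup product and the contraction are the product of $\hH$, the Connes differential is $\Delta$, and the bracket and the Lie derivative are given by \eqref{BV} and \eqref{cartan}. The operations that involve the two enlarged summands are as follows.
\begin{enumerate}
\item[(a)] The Connes differential vanishes on $HH_0(A)$.
\item[(b)] Products of polynomials with values in $k^{I_1}\subset HH^0(A)$ are given by Table \ref{top}. With the same convention, $HH^1(A)\subset D$ acts on polynomials by vector fields. The class $\theta$ acts on $k^{I_1}$ by $h/2-1$.
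\item[(c)] For $g\in HH^0(A)$ of positive degree and $s\in k^I\subset HH_0(A)$, the class $\iota_gs\in\hH^2$ is determined by $\int(\iota_gs)g'=\sum s_i(gg')_i$ for regular $g'\in\hH^3$. Here $gg'\in k^I$ is the vector given by \textup{(4)} or \textup{(5)}.
\end{enumerate}
\end{theorem}

\begin{example}
Take $Q=E_8$ and a field of characteristic $5$. Then $\cJ=k[x,y,t^{\pm1}]/(x^5,y^2)\otimes\bigwedge(\partial_x)$, with $\theta=x\partial_x$ and $\Delta(t^mg\partial_x)=t^m\,\partial g/\partial x$. The classes $txy$ and $tx^3$ in $HH^4(A)$ have the nonzero product $t^2x^4y\in HH^8(A)$. In characteristic zero, $HH^8(A)=0$.
\end{example}

\section{Computation of the calculus structure}

All complexes and maps below are defined over $\Z$. So they make sense with coefficients in any abelian group, and are natural for additive maps of coefficients such as $\F_p\to k$, $1\mapsto c$, where $pc=0$.

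\subsection{The Ginzburg algebra}
Let $\Gamma$ be the path algebra of the double quiver with an extra loop at each vertex $i$, of degree $2$ and cohomological degree $-1$, whose differential is $\epsilon_i\rho_i$. Then $H^0(\Gamma)=A$. The standard two-term bimodule resolution of a path algebra shows that $A\otimes^L_\Gamma A$ is the Koszul complex. Hence $HH^\bullet(\Gamma,N)=H^\bullet\sC(N)$ for every $A$-bimodule $N$.

\begin{lemma}[cf.\ \cite{He}]
As an algebra, $H^\bullet(\Gamma)=\bigoplus_{j\ge0}Au^j$, with $u$ in cohomological degree $-1$.
\end{lemma}

\begin{proof}
Apply $A\otimes_\Gamma^L-$ to the triangle $\tau_{\le-1}\Gamma\to\Gamma\to A$. By \eqref{schofield} we get $A\otimes^L_\Gamma\tau_{\le-1}\Gamma\cong Au[1]$. In particular $H^{-1}(\Gamma)=Au$. Right multiplication by a cocycle representing $u$ is a map $\Gamma[1]\to\tau_{\le-1}\Gamma$ which becomes invertible after $A\otimes_\Gamma^L-$. Its cone is bounded above and can have no top cohomology, so it is acyclic.
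\end{proof}

The truncations of $\Gamma$ give a multiplicative spectral sequence
\[
H^r\sC(Au^j)\Longrightarrow HH^{r-j}(\Gamma),\qquad j\ge0.
\]
Its only possible differential goes from $H^0\sC(Au^j)$ to $H^2\sC(Au^{j+1})$, and by \S\ref{types} it vanishes in regular degrees. So $u^2$ lifts uniquely to $HH^{-2}(\Gamma)$. We call the lift $t^{-1}$, and let $\cG$ be $HH^\bullet(\Gamma)$ with this class inverted. Multiplication by $u^2$ is bijective on the relevant terms of the spectral sequence, so $\cG^n=HH^n(\Gamma)$ for $n\le0$. Also, $HH^0(\Gamma)$ lies in finitely many degrees.

\begin{proposition}\label{compare}
For regular $d$ we have $\hH^n_d\cong\cG_d^{\,n-2j(d)}$, and Theorem \ref{regular}(i) holds with $\cG$ in place of $\cJ$. Moreover, there are injections $\pi:\cG^{j+1}_{-jh-2}\to k^{I_j}$ with the following property. For $g,g'$ as in Theorem \ref{special}(5), the cup product is the class of $\pi(gg')$, where $gg'$ is taken in $\cG$.
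\end{proposition}

\begin{proof}
In a regular degree $d$, only the coefficients $Au^{-j}$ with $j=j(d)$ contribute to $\cG$. So $\hH_d^{3j+r}$ and $\cG_d^{j+r}$ are both equal to $H^r(\sC(Au^{-j}))_d$.

Give $u\in\bA$ cohomological degree $-1$. In the stable cohomology ring of $A$ with coefficients in $\bA$, the subring $\hH$ is graded central, and $\mu$ is invertible of total degree $2$. So $a\mapsto a\mu^{-j}$, for $a$ of level $j$, respects products. So does restriction along $\Gamma\to A$. Thus, for classes of levels $j,j'$ and types $(r,\ell),(r',\ell')$ with $r+r'\le2$, the cup product is computed in $H^\bullet\sC(\bA)$.

Let $d,d',d+d'$ be regular. Since $d\geq-jh-1$ and $d'\ge-j'h-1$, we have $j(d+d')\le j+j'$. If the inequality is strict, $\hH_{d+d'}$ vanishes in cohomological degrees $\ge3(j+j')$, so the cup product is zero. If equality holds and $r+r'\ge3$, both products vanish by degree. Otherwise both are the product in $H^\bullet\sC(\bA)$.

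Finally, $\cG^{j+1}_{-jh-2}$ is the kernel of the differential of the spectral sequence on $\sC^0(Au^{-j-1})_{-jh-2}=k^{I_j}$. We let $\pi$ be its inclusion.
\end{proof}

\subsection{Removing the extending vertex}
Let $\Lambda$ and $\widetilde\Gamma$ be the preprojective and Ginzburg algebras of the extended Dynkin quiver, and let $e$ be the idempotent of the extending vertex. We use two known facts.
\begin{itemize}
\item Over every field, $\Lambda$ is Koszul with Hilbert series $(1-\widetilde Cq+q^2)^{-1}$, where $\widetilde C$ is the extended adjacency matrix \cite{EE1}. Hence $\Lambda$ is free over $\Z$, and $\widetilde\Gamma\to\Lambda$ is a quasi-isomorphism over any $k$. The Koszul resolution is self-dual, so $HH^n(\Lambda,-)\cong HH_{2-n}(\Lambda,-)$.
\item Over $\Z$, the graded ring $e\Lambda e$ is isomorphic to $\cO$. This is in the sections of \cite{Sch} on types $\tilde A,\tilde D,\tilde E$, up to the signs of the generators. See \cite{GL} for the same equations over a field.
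\end{itemize}

The map $w\mapsto we$ identifies the centre of $\Lambda$ with $\cO$. Over $\Q$ this is in \cite{CBH}. Over $\F_p$ the map is injective: a central $w$ with $we=0$ generates a finite-dimensional left ideal, while $\Lambda$ has zero socle by the self-duality. So the map is bijective over $\Z$. It is then also bijective over each $\F_p$, hence over any $k$ by universal coefficients.

\begin{proposition}\label{modules}
The map $\cO=HH^0(\Lambda)\to HH^0(\Gamma)$ induces a ring isomorphism $T\cong\cG^0$, and $\cG\cong\cJ$ as modules over $T[t^{\pm1}]$.
\end{proposition}

\begin{proof}
We have $\Gamma=\widetilde\Gamma/\widetilde\Gamma e\widetilde\Gamma$, and the standard resolutions give $HH^\bullet(\widetilde\Gamma,\Gamma)=HH^\bullet(\Gamma)$. Cutting paths at their first and last visits to the extending vertex shows that $\widetilde\Gamma e\widetilde\Gamma\simeq\Lambda e\otimes_\cO^Le\Lambda$. By duality,
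\[
HH^n(\Lambda,\Lambda e\otimes^L_\cO e\Lambda)\cong HH_{2-n}(\Lambda,\Lambda e\otimes^L_\cO e\Lambda)\cong HH_{2-n}(\cO).
\]
So there is an exact sequence of $\cO$-modules
\[
0\to HH^{-1}(\Gamma)\to HH_2(\cO)\xrightarrow{\ \varphi\ }\cO\to HH^0(\Gamma)\to HH_1(\cO),
\]
in which $\varphi$ lowers the degree by $2$.

The Hochschild homology of the hypersurface is computed by the complex with terms $\bigoplus_{m\ge0}\Omega^{n-2m}_{k[x,y,z]}\otimes\cO$ and differential $df\wedge$ \cite{GG}. Since $df:\cO\to\cO^3$ is injective, $HH_1(\cO)=\Omega^1_\cO$ and $HH_2(\cO)=\Omega^2_\cO$. The variables contain an $\cO$-regular sequence of length two. So the resolution $0\to\cO\to\cO^3\to\Omega^1_\cO\to0$ shows that no nonzero element of $\Omega^1_\cO$ is killed by a power of $(x,y,z)$. As $HH^0(\Gamma)$ lies in finitely many degrees, the last map of the sequence is zero.

Now work over $\Z$, and compare $\varphi$ with the map $df\wedge:\Omega^2_\cO\to\cO\,dx\,dy\,dz\cong\cO$, which also lowers the degree by $2$. The module $\Omega^2_\cO$ has generic rank one, so $\varphi=c\cdot df\wedge$ for some $c$ in the fraction field of $\cO$. The image of $df\wedge$ is the ideal $(f_x,f_y,f_z)$, of grade at least two, so $c\in\cO$. By degree, $c\in\Z$. If a prime $p$ divided $c$, then $\cO(\F_p)$ would embed in $HH^0(\Gamma)(\F_p)$, which is finite-dimensional. Hence $c=\pm1$.

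So over any $k$ we have $\coker\varphi=T$ and $\ker\varphi\cong t^{-1}D$, the latter by contraction of vector fields with $dx\,dy\,dz$.
\end{proof}

Both $\theta$ and $\xi_0$ generate $\cG^1_0(\Z)\cong D_0(\Z)\cong\Z$, because $\Delta(\theta)=1$ and $\dv\xi_0-\lambda_{\xi_0}=1$. We choose the sign of the isomorphism on the odd part so that they correspond.

\subsection{The cup product and the contraction map}

\begin{lemma}\label{square}
For a bad prime $p$, the isomorphism $\cG(\F_p)\cong\cJ(\F_p)$ is multiplicative.
\end{lemma}

\begin{proof}
By Lemma \ref{torsion} it is enough to compare the squares of $\partial_v$. For odd $p$ both are zero. Let $p=2$. The square lies in $tT_{2h-2\deg v}$. By Table \ref{bad} this space is one-dimensional and spanned by $tf_{vv}/2$, which is $t$, $tx$ or $tz$. So we only need one nonzero product of two odd classes in $\cG$. We show that $\theta\cdot\hH^1_2\ne0$, that is, that $\iota_\theta:HH_1(A)_4\to HH_0(A)_4$ is nonzero.

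Let $w_1,w_2,w_3$ be the three loops of length two at the branch vertex. Their sum is zero, so
\[
w_1w_2+w_2w_1=w_1^2+w_2^2+w_3^2 .
\]
In the subalgebra generated by the arrows of one leg, every path of positive length is a sum of commutators: a closed path can be rotated and moved along the leg until it vanishes at the end. So we can complete $w_1\otimes w_2$ to a Hochschild cycle by adding three chains, each supported on one leg. The contractions of these three chains with $\theta$ vanish in $HH_0(A)$, for the same reason.

The contraction of the cycle is therefore the class of $w_1w_2$. In the quotient of $A$ of type $D_4$, the element $w_1w_2$ is a nonzero socle element and the Frobenius form is a trace. So this class is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}(i)]
By Propositions \ref{compare} and \ref{modules}, it remains to compare the products in $\cG$ and in $\cJ$ of two odd classes, when the factors and the product have regular degree.

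Over $\Q$ both products vanish, since $D=T\xi_0$. If $p$ is not bad, the classes over $\F_p$ lift to $\Z_{(p)}$, where the target is torsion-free; so both products vanish again. For bad $p$ we use Lemma \ref{square}. By Lemma \ref{torsion}, $\cJ_d(\Z)$ embeds in $\prod_p\cJ_d(\F_p)$, so the products agree over $\Z$. By the same lemma, $\cJ_d(k)$ is generated by the images of $\cJ_d(\Z)$ and of the $\cJ_d(\F_p)$ under additive maps $\Z\to k$ and $\F_p\to k$. The claim for $k$ follows by naturality.
\end{proof}

We now prove (1)--(5) of Theorem \ref{special}, first up to signs which do not depend on $k$ or on the classes.

\subsubsection*{Formulas (1) and (4)}
The map $wu^{-1}\mu\mapsto\phi(w)$ is a surjection $\hH^5_{-4}(\Z)\to\Z$, so it is $\pm\int$. Formula (1) follows by multiplying $e_iu^{-j}$ and $\sigma_iu^{-j-1}$. If $\nu=1$, then $\eta=1$ over $\F_2$, and $u^{-1}\mu$ is the nonzero element $\partial_z$ of $\hH^3_{-h}(\F_2)$. This gives (4).

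\subsubsection*{Formulas (2) and (3)}
Let $\vartheta u^{-j'}:A\to Au^{-j'}$ be a derivation vanishing on $R$, so that
\[
\vartheta(ww')=\vartheta(w)\eta^{j'}(w')+w\vartheta(w').
\]
Up to sign, the cup product with its class is the connecting map of the extension of $A$ by $Au^{-j'}$ whose left action is twisted by this derivation. Apply \eqref{norm} to the obvious lift of $s\in K_j$. The product is represented by $\pm\sum\vartheta(w_\gamma)u^{-j'}sw^\vee_\gamma u^{-1}$. If $\vartheta$ preserves length, the product is thus given by the matrix
\begin{equation}\label{tracefla}
\pm\bigl(\tr(\eta^{j+j'}\vartheta\mid e_lAe_i)\bigr)_{l\in I_{j+j'},\,i\in I_j}.
\end{equation}
For $\vartheta=\theta$ this is (2).

Let $h$ be even. The group $\hH^4_{-h}(\Z)=tT_h(\Z)$ is generated by $\zeta$. It is $\Z/2$ if $\nu=1$, and $\Z$ otherwise. If $\nu=1$, take $\vartheta=(\eta-1)/2$. Modulo $2$ this is $\theta$, which is not inner, so $\vartheta$ represents $\zeta$. For $j=j'=1$, the matrix \eqref{tracefla} is $\pm(\delta_1-\delta_0)/2=\pm M$.

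If $\nu\ne1$, let $\vartheta=(\eta-1)/2$ on the arrows between fixed vertices, put
\[
\vartheta(a_{ob})=a_{ob'},\qquad\vartheta(a_{bo})=-a_{bo},
\]
and let $\vartheta$ vanish on the other arrows. Then $\vartheta(\rho_i)=-\rho_i$ for $i\in I_1$, and $\vartheta(\rho_i)=0$ otherwise. So $\vartheta$ is defined on $A$. An inner derivation has equal coefficients on $a_{ob}$ and $a_{ob'}$. Hence $\vartheta$ is not inner modulo any prime, and it represents $\pm\zeta$.

Let $X_{li}=\tr(\vartheta\mid e_lAe_i)$ for $l\in I$, $i\in I_1$. With $e'=\sum_{i\in I_1}e_i$, one checks on arrows that $(\vartheta+\nu\vartheta\nu)(w)=e'\eta(w)-we'$. Therefore
\[
(1+P)X=\delta_1-\delta_0 .
\]
For $l\notin I_1$, multiply \eqref{simple} on the right by $e_i$. The two end terms disappear, and $\vartheta$ acts on the rest. Taking traces gives $((2-C)X)_{li}=-(\delta_1)_{oi}$ if $l=b$, and $0$ for the other $l\notin I_1$. Hence
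\[
(2-C)(1-P)X=-(e_b-e_{b'})e_o^T\delta_1 .
\]
These two equations give $X=M$.

If $h$ is odd, the group $\hH^4_{-h-1}(\Z)=\Z\zeta$ is generated by the derivation with $\vartheta(a_{bb'})=e_b$, $\vartheta(a_{b'b})=-e_{b'}$, and $\vartheta=0$ on the other arrows. Evaluating its cup square on the relations $\epsilon_i\rho_i$ gives $\pm(e_b-e_{b'})$. This proves (3).

\subsubsection*{Formula (5)}
Up to powers of $t$, the regular classes in question are the polynomials of degree less than $h-2$, and the fields $cg\partial_v$ of degree less than $-2$, where $pc=0$ for a bad prime $p$. Their products in $\cG$ and in $\cJ$ agree, by Proposition \ref{modules} and Lemma \ref{square}. Comparing degrees in Tables \ref{equations} and \ref{bad} leaves only the elements in Table \ref{top}. The entries with $\partial_z$ follow from the others by (4). For the others we need a lemma.

\begin{lemma}\label{kernel}
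Let $g\in A$ be central, with $0<\deg g<h-2$. Let $\lambda:A\to k$ be linear, and let $\omega=(\lambda(ge_i))_{i\in I}$. If $\lambda$ is a trace, then $(2-C)\omega=0$. If $\nu=1$ and $\lambda(ww')=\lambda(w'\eta(w))$ for all $w,w'$, then $C\omega=0$.
\end{lemma}

\begin{proof}
Fix $i$ and write $ge_i=\sum_{l\sim i}a_{il}g_l$ with $g_l\in e_lAe_i$. By exactness of \eqref{simple}, there are $g'_l\in e_iAe_l$ with
\[
\delta_{ll'}\,ge_l-g_{l'}a_{il}=a_{l'i}g_l'\qquad(l,l'\sim i).
\]
Then $\sum_lg'_la_{li}-ge_i$ is killed on the left by all $a_{l'i}$. Its degree is less than $h-2$, so it is zero. Now sum the identities $\lambda(ge_l)=\lambda(g_la_{il})+\lambda(a_{li}g_l')$ over $l\sim i$. In the first case the right side becomes $2\omega_i$. In the second case it becomes $\epsilon_i\omega_i-\epsilon_i\omega_i=0$.
\end{proof}

Each remaining product has the form $xg'$ with $g'=wu^{-j}$ commuting with $A$. Apply the lemma to $g=x$ and $\lambda=\phi(\,\cdot\,w)$. We find that $\pi(xg')$ is killed by $C$ for $D_{2n}$ and $E_7$ over $\Z$. It is killed by $2-C$ for $D_{2n+1}$ over $\F_2$ and for $E_6$ over $\F_3$.

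Since $\pi$ is injective over every ring, $\pi(xg')$ is primitive over $\Z$, respectively nonzero over $\F_p$. For $A_{2n-1}$ the target of $\pi$ has rank one. For $D_{2n+1}$, $E_6$ and $E_7$ the kernels above have rank one. For $D_{2n}$ the class $x$ is regular only if $n\ge3$. Then $x$ vanishes at the end of the long leg, where all closed paths of length $4$ are zero. The vectors in $\ker C$ which vanish there are the multiples of $e_b-e_{b'}$. So in all cases $\pi(xg')=\pm\kappa$.

\subsubsection*{Signs}
We remove the signs in the following order. First we choose the signs of the bases of $L_0$ and $L_1$ so that (2) holds.

Replacing $t$ by $-t$, while keeping the bases of $K_0,L_0,K_1,L_1$, changes the sign in (1) for odd $j$ relative to even $j$. Multiplying the isomorphisms of Theorem \ref{regular} by $(-1)^{j(d)}$ changes the sign of $\int$. Neither change affects Theorem \ref{regular}; for the first, recall that $2\xi\xi'=0$. So we can arrange (1).

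Negating the bases of both $K_j$ and $L_j$ preserves (1) and (2). Doing so for $j=1$ fixes the values in $L_{-1}$ in Table \ref{top}. Doing so for $j=0$ then fixes (3). For $E_6$, the automorphism $x\mapsto-x$ of $\cJ$ fixes the sign of the entry in Table \ref{top} and preserves the rest. All other formulas involve only $2$-torsion.

\subsubsection*{The list of triple products}
Let three classes have types $(r,\ell)$, $(r',\ell')$, $(r'',\ell'')$. Comparing bidegrees, $\int$ of their product vanishes unless
\[
(r+r'+r'',\ \ell+\ell'+\ell'')=(2,h-2)\quad\text{or}\quad(5,1).
\]
Up to scalars and powers of $t$, the regular classes of small length are as follows.
\begin{itemize}
\item Type $(0,0)$: the class $1$, and $c\partial_z$ if $\nu=1$.
\item Type $(1,1)$: the class $\theta$, and $\zeta$ if $h$ is even.
\item Types $(1,0)$ and $(2,1)$: the classes $\zeta$ and $\theta\zeta$ if $h$ is odd, and none otherwise.
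\end{itemize}
Here $\theta\zeta$ is a generator because $x^{(h-3)/2}\cdot\theta\zeta=\theta\cdot tx^{h-2}$ generates $\hH^5_{-4}$, by the duality in Theorem \ref{known}.

Suppose that one factor is special. In the case $(2,h-2)$, a factor of type $(0,h-2)$ forces the other two to have types $(0,0),(2,0)$ or $(1,0),(1,0)$. If there is no such factor, one factor has type $(2,0)$ and the other two are as in (5). In the case $(5,1)$, the types are $(1,1),(2,0),(2,0)$ or $(1,0),(2,1),(2,0)$. This is the list in Theorem \ref{special}.

If all three factors are regular and $\int$ of their product is nonzero, then the product of any two has regular degree, and Theorem \ref{regular}(i) applies. The triple products determine the cup product by Theorem \ref{known} and the remark following it.

\subsection{The Connes differential}
For degree reasons $\Delta(t^m)=0$. So by \eqref{BV}, $t^{-m}\Delta(t^ma)$ is an affine function of $m$. The formulas of Theorems \ref{regular}(ii) and \ref{special} are affine in $m$ as well. It therefore suffices to prove them in large homological degree, where $\Delta$ is the ordinary Connes differential and \eqref{euler} holds.

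\begin{proof}[Proof of Theorem \ref{regular}(ii)]
Suppose that $d$ is a free degree. By Lemma \ref{torsion} we may assume that $k=\Q$. Then $\Delta(t^mg)$ lies in a zero group, and \eqref{euler} gives $\Delta(t^mg\theta)=\frac{d+2}2t^mg$, where $d=\deg g-2mh$. On the other hand,
\[
\dv(g\xi_0)-(m+1)\lambda_{g\xi_0}=\bigl(\tfrac12\deg g+h+1-(m+1)h\bigr)g=\tfrac{d+2}2\,g .
\]

Suppose that $d$ is a torsion degree. On odd classes, both sides take values in a zero group. The even classes are combinations of integral ones, and the odd integral cohomology in degree $d$ vanishes. So $\Delta$ is zero on them.
\end{proof}

\begin{proof}[Proof of \eqref{deltaL}]
The operator $\Delta$ maps $K_j$ to a zero group. Since $L_j(k)=L_j(\Z)\otimes k$ and $K_j(\Z)$ is torsion-free, we may assume that $k=\Q$. By \eqref{euler}, $\Delta\theta=-jh/2$ on $K_j$ and $\theta\Delta=-jh/2$ on $L_j$. So for $j\ne0$, $\Delta(\omega)$ is the unique $s\in K_j$ with $\Theta_js\equiv-\frac{jh}2\omega$ modulo the image of $\delta_j$.

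For odd $j$, the vector $s=jG\omega$ has this property by \eqref{odd}. For even $j$, put $s'=(1-P)(2-C)\omega\in\ker\delta_0$. Differentiating
\[
H(q)(1-Cq+q^2)(1-P)=(1-q^h)(1-P)
\]
at $q=1$ gives $H'(1)s'=-h(1-P)\omega$. Modulo the image of $\delta_0$ we have $P\omega\equiv-\omega$, and by \eqref{even} $\Theta_0s'\equiv\frac12H'(1)s'\equiv-h\omega$. So $s=\frac j2s'$.
\end{proof}

This completes the proofs of Theorems \ref{regular} and \ref{special}.

\subsection{The Gerstenhaber bracket and the Lie derivative}
On $\hH$ the bracket is now given by \eqref{BV}, and the Lie derivative by $\mathcal L_a(a')=[a,a']+\Delta(a)a'$. For instance, suppose that the two degrees and their sum are regular and that $j$ is additive on them. Then the bracket of two even classes is zero, and
\[
[t^m\xi,t^{m'}g]=t^{m+m'}\bigl(\xi(g)-m'\lambda_\xi g\bigr),\qquad[a,a']=a\Delta(a')-\Delta(a)a'\quad(a,a'\text{ odd}).
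\]
If the three degrees are regular and $j$ is not additive, the bracket and the Lie derivative vanish.

\begin{proof}[Proof of Theorem \ref{calculus}]
The first sentence follows from Theorem \ref{known}. It remains to treat the enlarged summands.

(a) We have $HH_0(k)=HH_0(\Z)\otimes k$. The group $HH_0(\Z)$ is the sum of $R$, which $B$ kills, and a torsion group. The group $HH_1(\Z)\subset D(\Z)$ is torsion-free. So $B=0$ on $HH_0(A)$.

(c) This is the cochain computation of (1). It does not use that $s$ lies in $\ker\delta_0$.

(b) The proof of (5) computed the products in $k^{I_1}$ itself, and the action of $\theta$ is clear. So let $\xi\in HH^1(A)_d$ with $d>0$, and let $g$ be a polynomial of degree $h-2-d>0$.

If $d$ is a free degree, we may assume that $k=\Q$, because $HH^0(\Z)$ is torsion-free. Then $\xi=g'\theta$. Both the derivation and the vector field send $g$ to $\frac12\deg(g)\,g'g$.

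If $d=d_0-2$ is a torsion degree, we may assume that $k=\F_p$. The case $p=2$, $\nu=1$ does not occur, since there $h-d_0\equiv2\pmod4$ is not the degree of a polynomial. In the other cases $\delta_1\equiv0\pmod p$ by \eqref{projection}. Indeed, $\delta_1$ is zero for $E_6$ and $E_8$, it is $3\kappa\kappa^T$ for $E_7$, and it is $2\kappa'\kappa'^T$ for $D_{2n+1}$, where $\kappa'$ generates $\ker G$. So $HH^0(A)=\hH^0$, and \eqref{BV} gives $[\xi,g]=0$, because $\xi g$, $\Delta(\xi)$ and $\Delta(g)$ all vanish. The vector field $\xi\in T\partial_v$ also kills $g$. For $E_6$ and $E_8$ this holds because $T_{h-2}=0$, and for $E_7$ and $D_{2n+1}$ because $g$ does not involve $v$.
\end{proof}

\end{document}
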